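\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\ra}{\mathord{\triangleright}}
\newcommand{\la}{\mathord{\triangleleft}}

\begin{document}
\title{Cellular automaton with a globally attracting chimera state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent A nearest-neighbor cellular automaton (CA) is constructed whose chimera state is proved to be globally attracting. The rule has one parameter, a rational number $\rho\in(0,1)$, and does not depend on the size $N$ of the ring. If $N\ge5$ is prime, every nonuniform initial condition leads in polynomial time to exactly one synchronized and one incoherent domain, with static boundaries. No CA can achieve this for composite $N$; there the same state is reached from all but an exponentially small fraction of the initial conditions. The incoherent domain has $\rho N$ sites, up to an error smaller than two. It runs through all its possible phase patterns, and its mean frequency is one third of that of the synchronized domain. The state is also realized as a stable solution of a smooth lattice of identical phase oscillators.
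\end{abstract}

\maketitle

A ring of identical, identically coupled oscillators can break into a synchronized part and an incoherent one. Such chimera states \cite{KB,AS} occur in chemical and optical experiments \cite{Tinsley,Hagerstrom} and in many models \cite{PA}. The classical ones need prepared initial conditions and eventually collapse on finite rings \cite{WO}. Chimeras that attract almost all sampled initial conditions have been found numerically under global feedback \cite{Sieber} and in two fully interconnected rings of maps \cite{Zhang}. Simulations also show chimeras under local coupling \cite{Laing,GMK}, and existence and persistence have been proved for certain finite networks \cite{AB,BA}. Cellular automata (CAs) give a particularly simple setting for the phenomenon \cite{GM13,GM16,Banerjee,Singha}. The closest work to ours is the eight-state CA of Garc\'{\i}a-Morales \cite{GM16}, in which a majority rule of range $\xi$ decides which sites oscillate regularly and which follow a chaotic rule. Since any run of $\xi+1$ equal bits is permanent under the majority rule, the domains of that model are a frozen record of the initial condition. For fixed $\xi$ their number is typically proportional to the size of the ring, and exponentially many nonuniform initial conditions produce only one kind of domain.

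In this letter we prove that a CA with $\xi=1$ can select a \emph{single macroscopic chimera of prescribed size}, and can do so from every initial condition that symmetry allows on rings of prime size. Its incoherent domain is exactly ergodic, a property that the model of \cite{GM16} lacks, and its two domains have different rotation frequencies. We know of no earlier proof of such global attraction to a chimera in a locally coupled ring.

Several ingredients are borrowed. The ergodic three-state rule is due to Shiraishi and Takesue \cite{ST}. Dividing an interval with signals of two speeds goes back to the firing squad problem \cite{Waksman}, and forcing a defect on an odd ring is the device of Herman's token ring \cite{Herman}. Reducing many domains to one is a form of leader election, for which the symmetry obstruction \cite{Angluin,Banda}, the role of prime sizes and the idea of competing segments \cite{BP,ILS,Bacquey} are known. The finite-state protocol of \cite{ILS}, however, updates one site at a time, and the CA of \cite{Bacquey} starts with its working layers blank. Here all sites are updated in parallel and no layer is initialized. The rule that achieves this, and its analysis, are the main new steps.

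We first make the claim precise. A CA of range $\xi$ on a ring of $N$ sites is a map
\begin{equation}
x_{t+1}^{j}=f\left(x_t^{j-\xi},\ldots,x_t^{j+\xi}\right),\qquad j\in\mathbb{Z}_N,
\end{equation}
whose alphabet of $p$ symbols and whose rule $f$ are independent of $N$. Each of our symbols carries a phase $2\pi\theta/3$, with $\theta\in\mathbb{Z}_3$. Taking each increment of $\theta$ in $\{-1,0,1\}$, we let $\Omega_j$ be the mean phase advance per step of site $j$. As in \cite{AB}, a trajectory is a weak chimera if $\Omega_i=\Omega_j\ne\Omega_k$ for three distinct sites.

We ask for more. A trajectory is a \emph{perfect chimera of size $d$} if the ring consists of two fixed arcs with the following properties. On the first, of $N-d$ sites, all sites share a value $\theta^*$ that increases by one at each step. The vector formed by $\theta^*$ and the $d$ phases of the second arc is periodic and takes each of its $3^{d+1}$ possible values once per period. Under time averaging, the $d$ incoherent phases are then exactly uniform and independent, both of one another and of $\theta^*$. Our result is the following.

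\emph{For each rational $\rho\in(0,1)$ there is a CA with $\xi=1$ and, for each $N\ge4$, an integer $d\in[2,N-2]$ with $|d-\rho N|<2$, such that:}

(A) \emph{If $N$ is prime, every nonuniform initial condition reaches a perfect chimera of size $d$ within $O(N^4)$ steps.}

(B) \emph{For every $N$, a perfect chimera of size $d$ is reached from all initial conditions except a fraction at most}
\begin{equation}
2\,(4/5)^N+N^2\,2^{-N/2}. \label{frac}
\end{equation}
\emph{All but a fraction $O(1/N)$ reach it within $O(N^8)$ steps.}

(C) \emph{In this state $\Omega_j=2\pi/3$ on the synchronized arc and $\Omega_j=2\pi/9$ on the incoherent one.}

The idea is to \emph{let each piece of the ring measure its own length with a bouncing pulse, and to make a piece shrink whenever its pulse outruns that of its right neighbor}. As in \cite{GM16} we split the state into layers, here four:
\begin{equation}
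x=(s,c,g;\ b,n,\kappa;\ z,u;\ \theta).
\end{equation}
The variables $c,g,b,n,\kappa,u$ are bits. Superscripts $-$ and $+$ denote the left and right neighbors, and a prime denotes the next time step. A variable keeps its value unless a rule changes it.

In layer 0 the symbol $s$ is an \emph{arrow}, $\ra$ or $\la$, or a \emph{pulse}: $L$ (moving left), $R$ (moving right) or $P$ (pausing). We call $c$ the color and $g$ the flag. A pair of adjacent sites is a \emph{fault} if it reads $\ra\la$, or if it reads $\ra\ra$ or $\la\la$ with equal colors. Fix any total order of the full alphabet in which states with arrows lie above states with pulses. A site is a \emph{peak} if $x^-<x$ and $x\ge x^+$. Adjacent sites cannot both be peaks, and a pulse that is a peak has pulses on both sides. Each site obeys the first of the following rules that applies to it.
\begin{enumerate}
\item An arrow that belongs to a fault and is not a peak becomes $R$.
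\item A $\ra$ with $s^+=L$ becomes $L$.
\item A $\la$ with $s^-=R$ becomes $R$ or $P$, as decided by layer 1.
\item An $R$ with $s^+=\la$ becomes $\ra$. If $s^-=\ra$, then $c'=1-c^-$.
\item An $L$ with $s^-=\ra$ becomes $\ra$ if $g=1$ and $s^+=\ra$, and $\la$ otherwise. In both cases $c'=1-c^+$.
\item A pulse with $s^-=\la$ and $s^+\ne\la$ becomes $\la$, with $c'=1-c^-$.
\item A pulse that is a peak becomes $\ra$, with $c'=1-c^+$.
\item Any other pulse changes as $L\to R$, $R\to L$, $P\to R$.
\end{enumerate}
The flag evolves as
\begin{equation}
g'=\begin{cases}1&\text{if } s=L,\\ 0&\text{if } s\ne L \text{ and } s^+=L,\\ g&\text{otherwise.}\end{cases} \label{flag}
\end{equation}

Layer 1 breaks ties. It consists of a bit $b$ that never changes, a counter digit $n$ and a carry $\kappa$. Where rule 8 turns $L$ into $R$, we set $\kappa'=1$. Where rule 3 applies and $\kappa^-=1$, we set
\begin{equation}
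n'=1-n,\qquad \kappa'=n, \label{count}
\end{equation}
and rule 3 produces $P$ if $n=0$ and $b=1$. In all remaining cases $\kappa'=0$, and rule 3 produces $R$.

Layer 2 marks the domains. Let
\begin{equation}
r=\min(\rho,1-\rho),\qquad v=\frac{r}{1-r}\le1,
\end{equation}
and let $q$ be the denominator of $v$. The variable $z$ is blank or lies in $\{0,\ldots,q-1\}$. In the latter case site $j$ holds a \emph{marker} at position $j+z/q$. A marker on a site with $s=L$ or $s^+=L$ is erased. The others advance by $v$, and if two land on one site the foremost is kept. A site with $s=\ra$ and $s^-=L$ receives a new marker, $z'=0$, which replaces any other. The bit $u$ changes only where $s=L$, according to the first applicable line of
\begin{equation}
u'=\begin{cases}1&\text{if $z$ or $z^-$ is not blank},\\ u^+&\text{if } s^+=\la,\\ 0&\text{otherwise.}\end{cases} \label{type}
\end{equation}
A site has type I if $u=1$ and $\rho\le1/2$, or if $u=0$ and $\rho>1/2$. Otherwise it has type S.

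Layer 3 is the phase. Modulo 3,
\begin{equation}
\theta'=\begin{cases}\theta^-+1&\text{type S, left neighbor of type S},\\
\theta+1&\text{type S, left neighbor of type I},\\
\theta+1&\text{type I},\ \theta^-=0,\\
1-\theta&\text{type I},\ \theta^-\ne0.\end{cases} \label{phase}
\end{equation}
This completes the model. It has $\xi=1$ and $p=960(q+1)$. Layers 2 and 3 act on the lower ones only through the location of the peaks, and the arguments below hold whatever values these layers take.

We now analyze the layers in turn, beginning with the first step of layer 0.

(I) \emph{There are no faults at times $t\ge1$.} Consider adjacent sites $j$, $j+1$ that both hold arrows after a step, and distinguish what they held before it.

If both held arrows, neither has changed. They were not a fault, since rule 1 turns at least one site of every fault into a pulse.

Suppose only $j$ held a pulse. If $j+1$ held $\la$, then $j$ did not use rule 4, which would have sent a pulse to $j+1$. So it used rule 5 and became a $\la$ of the opposite color. If $j+1$ held $\ra$, a fault requires $j$ to become $\ra$. This happens only by rule 5, which again gives the opposite color.

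Suppose only $j+1$ held a pulse. If $j$ held $\ra$, then $j+1$ did not use rule 5, so it used rule 4 and became a $\ra$ of the opposite color. If $j$ held $\la$, a fault requires $j+1$ to become $\la$. This happens only by rule 6, with the opposite color.

Finally, suppose both held pulses. Then $j+1$ used rule 4 or 7 and became $\ra$. A fault requires $j$ to become $\ra$, which needs rule 7. In that case $j+1$ was not a peak, so it used rule 4 and kept its color, while $j$ took the opposite one. This proves (I).

A configuration without faults and without pulses consists of equal arrows of alternating colors, which forces $N$ to be even. Any other configuration without faults splits uniquely into \emph{segments}
\begin{equation}
\ra\cdots\ra\ (\text{pulse})\ \la\cdots\la,
\end{equation}
where either run of arrows may be empty. Let $k$ be the number of segments, that is, of pulses. For $t\ge1$, rules 2--5 move pulses one site at a time, and rules 6 and 7 merge a segment of one site into a neighboring segment. Hence $k$ never increases.

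Call an initial condition \emph{admissible} if it contains both kinds of arrow, or if it is nonuniform and $N$ is odd. We claim that then
\begin{equation}
1\le k\le N-1\qquad\text{for all } t\ge1. \label{krange}
\end{equation}
There is a pulse at $t=1$. For odd $N$ this follows from (I). If both arrows are initially present, it follows from (I) and the fact that an arrow can only stay unchanged or become a pulse. There is also an arrow at $t=1$. Indeed, a nonuniform configuration has a peak carrying the largest state present. If this peak is a pulse, rule 7 turns it into an arrow. If it is an arrow, it either stays so or receives a pulse by rule 2 or 3, and then the neighbor that sent the pulse becomes an arrow. So (\ref{krange}) holds at $t=1$. As long as $1\le k<N$, some segment has two or more sites, and its pulse survives the next step. This proves (\ref{krange}). From now on the initial condition is admissible.

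Segments of one site do not last. If there is one, choose one whose left neighboring segment is longer. The last site of that neighbor holds $\la$, or else passes through a final part of the sequence $P,R,L,\la$, because rule 5 cannot produce $\ra$ next to a pulse. Rule 6 then applies, so $k$ decreases within four steps.

Call a maximal time interval with constant $k$ a \emph{stretch}. We ignore the first and the last $10N$ steps of each stretch, which costs $O(N^2)$ steps in all. At the remaining times every segment has at least two sites and rules 1, 6 and 7 are idle. Every pulse has also been to both ends of its segment, since a one-way trip takes at most $N+1$ steps.

An \emph{arrival} of a segment is a time at which its left end holds $L$. By the rules, a left end never holds $P$, and it holds $R$ only one step after an arrival. A \emph{round} runs from one arrival to the next. Its \emph{length} $\lambda$ is the number of sites of the segment when it starts.

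Let a round start at time $a$. The pulse turns, runs to the right and turns again. It pauses $\delta\in\{0,1\}$ times on the way, since a pause uses up the carry. The right end therefore holds $L$ at time $a+\lambda+\delta+1$. Rule 5 now either leaves $\la$ behind or leaves $\ra$, which hands the site over to the next segment. We call the latter a \emph{loss} for this segment and a \emph{gain} for the next. No second loss follows, because the flag of the new right end has just been cleared. The boundaries between segments move in no other way. Put
\begin{equation}
T=2\lambda+\delta,\qquad W=[a-\lambda+2,\ a+\lambda+\delta+1]. \label{window}
\end{equation}
The round lasts at least $T$ steps, and exactly $T$ if it has no gain. Its \emph{window} $W$ consists of $T$ times and contains $a$.

(II) \emph{A round has a loss if and only if the next segment to the right has no arrival in $W$.} The present right end last held $L$ at time $a-\lambda+1$, so its flag is 1 when $W$ begins. Throughout $W$ its right neighbor is the left end of the next segment. An arrival there before the last time of $W$ clears the flag, by Eq.~(\ref{flag}). An arrival at the last time gives $s^+=L$. In both cases there is no loss. If there is no arrival in $W$, then at its last time $g=1$ and $s^+$ is none of $L,R,P$. Thus $s^+=\ra$ and the loss occurs.

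If $k=1$, the segment is its own neighbor and $a\in W$, so its boundary stays fixed forever. It remains to show that stretches with $k\ge2$ come to an end. Call a round \emph{quiet} if it has neither gain nor loss.

(III) \emph{If a round of length $\lambda$ starting at time $a$ is not quiet, some segment starts a round of length less than $\lambda$ in $(a,a+4\lambda+2]$.} If there is a loss and no gain, the next round of the same segment starts at $a+T$ with length $\lambda-1$, and its value of $T$ is smaller. If there is a gain, the first one occurs at a time $t\le a+T-1$, for otherwise the pulse would already have returned. It comes from a round of the left neighbor whose window ends at $t$ and, by (II), does not contain $a$. That round starts in $(a,a+T)$, is not quiet, and has $T_1\le T-1\le2\lambda$. Applying the same two cases to it gives a round that starts by time $a+2T$ and has $T_2\le2\lambda-1$. Its length is less than $\lambda$.

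(IV) \emph{Suppose a round of length $m$ starts in a stretch with $k\ge2$. Within $O(N^2)$ steps the stretch ends, or a shorter round starts, or all $k$ segments are running rounds of length $m$.} Assume that neither of the first two events occurs. By (III), a segment that starts a round of length $m$ goes on with quiet rounds of length $m$. By Eq.~(\ref{window}), the windows of these rounds follow one another without gaps or overlaps. Take $2m+2$ consecutive ones, after the first. They cover at most $(2m+2)(2m+1)$ times, and by (II) each contains an arrival of the right neighbor. That neighbor therefore completes $2m+1$ rounds in fewer than $(2m+2)(2m+1)$ steps. One of them lasts fewer than $2m+2$ steps, so its length is at most $m$, and hence equal to $m$. The length $m$ thus spreads to the right by one segment every $O(m^2)$ steps. At most $N/m$ segments can have this length, so it reaches all of them within $O(Nm)$ steps. This proves (IV).

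The last alternative of (IV) gives $N=km$ with $k,m\ge2$, which is impossible when $N$ is prime. For such $N$ an ever shorter round starts every $O(N^2)$ steps, and a stretch with $k\ge2$ lasts $O(N^3)$ steps. Therefore, \emph{on a prime ring a single fixed segment is left after $O(N^4)$ steps.}

For composite $N$ we need layer 1. Suppose all segments run quiet rounds of length $m$. Number the sites of one of them $0,\ldots,m-1$, and put
\begin{equation}
\beta=\sum_{i=1}^{m-1}2^{-i}b_i .
\end{equation}
By Eq.~(\ref{count}), the digits $n_1,\ldots,n_{m-1}$ form a binary counter that increases by one, modulo $2^{m-1}$, in each round. The carry stops at site $i$ once in every $2^i$ rounds, and causes a pause there if $b_i=1$. So $h$ consecutive rounds last $h(2m+\beta)$ steps, with an error of at most $m$. Let $\tilde\beta$ belong to the right neighbor. The $h$ windows contain $h-1$ complete rounds of that neighbor, whence $(h-1)(2m+\tilde\beta)-m\le h(2m+\beta)+m$. This gives
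\begin{equation}
h\,(\tilde\beta-\beta)\le4m+1. \label{tie}
\end{equation}

Now suppose a stretch with $k\ge2$ never ends, and let $m$ be the least length of its rounds. By (III) and (IV), all segments eventually run quiet rounds of length $m$ forever. Equation (\ref{tie}) gives $\tilde\beta\le\beta$ all around the ring. Thus all $k$ segments carry the same word $b_1\ldots b_{m-1}$.

For a uniformly random initial condition, the bits $b$ are independent and fair, and they never change. For a given partition into $k$ arcs of $m$ sites, the words agree with probability $2^{-(k-1)(m-1)}\le2^{1-N/2}$. There are $m$ partitions for each divisor $m\le N/2$, hence at most $N^2/4$ in all. Moreover, at most a fraction $2(4/5)^N$ of the initial conditions lack one of the two arrows. Therefore, \emph{a single fixed segment is left except for a fraction of initial conditions bounded by} (\ref{frac}).

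To bound the time, suppose that every such partition has a pair of neighbors with $\tilde\beta-\beta\ge N^{-4}$. By Eq.~(\ref{tie}) and (III), the last alternative of (IV) is then followed by a shorter round within $O(N^6)$ steps. So $k=1$ is reached within $O(N^8)$ steps. If a partition has no such pair, any two of its values of $\beta$ differ by less than $N^{-3}$. These values are independent and uniform on a grid of spacing $2^{1-m}$ in $[0,1)$. If $2^{1-m}\ge N^{-3}$ they must all be equal, an event already counted. Otherwise two given ones are that close with probability at most $3N^{-3}$. Summing over the partitions leaves an exceptional fraction $O(1/N)$.

We turn to layer 2, with a single fixed segment whose sites are numbered $0,\ldots,N-1$. In each round $L$ sweeps from site $N-1$ to site 0 without pausing. The distance from the site of a marker to $L$ drops by one or two at each step, so it reaches 0 or 1 and the marker is erased. One sweep thus removes all markers.

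In each later sweep, let $L$ be at site $N-1$ at time $t_0$. A single marker is created, at site 0. At time $t_0+1+i$ it is at site $\lfloor vi\rfloor$, while $L$ is at site $N-2-i$. Their distance is first at most one when $i=\lceil(N-3)/(1+v)\rceil$. By Eq.~(\ref{type}), the sweep writes $u=0$ before this time and $u=1$ from then on. Since $1/(1+v)=1-r$, the sites with $u=1$ are the first
\begin{equation}
\ell=2+\lfloor r(N-3)\rfloor
\end{equation}
sites of the segment. Every later sweep writes the same values, so the types are static. The sites of type I form one arc, of $d=\ell$ sites if $\rho\le1/2$ and $d=N-\ell$ otherwise. Since $1-3r<\ell-rN\le2-3r$ and $0<r\le1/2$, we have $|d-\rho N|<2$. Also $2\le d\le N-2$.

In layer 3, the first site of type S now advances by one at each step. By Eq.~(\ref{phase}), all sites of type S share its phase $\theta^*$ after at most $N$ steps. Write $\theta_0=\theta^*$, and let $\theta_1,\ldots,\theta_d$ be the phases of type I from left to right. They obey rule $(3,2,2)$ of Shiraishi and Takesue, who proved that \emph{$(\theta_0,\ldots,\theta_i)$ runs through a single cycle of length $3^{i+1}$ for every $i$} \cite{ST}.

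For completeness we give a short proof of their result. We add to the induction hypothesis that exactly one of the $3^i$ return times of $\theta_i$ to 0 in this cycle is odd. For $i=0$ the only return time is 3. During a return of $\theta_i$ that takes $\tau$ steps, $\theta_{i+1}$ undergoes $\theta\mapsto\theta+1$ once and then $\theta\mapsto1-\theta$ exactly $\tau-1$ times. The net map is $\theta\mapsto\theta+1$ for odd $\tau$ and $\theta\mapsto-\theta$ for even $\tau$. The number $3^i-1$ of even returns is even. A full cycle, started with the odd return, therefore adds 1 to $\theta_{i+1}$, and the cycle length triples. Next, $\theta_{i+1}$ always goes from 0 to 1, and enters 1 only from 0. From 1 it goes back to 0, for a return time 2, unless $\theta_i=0$ at that moment. In that case it waits at 2 until the next zero of $\theta_i$, for a return time $\tau+2$. In the tripled cycle this happens exactly once for each return in the original cycle, so again exactly one return time is odd.

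We can now assemble the result. Once a single fixed segment is left, layers 2 and 3 produce a perfect chimera of size $d$ within $O(N)$ further steps. For prime $N\ge5$ every nonuniform initial condition is admissible. This proves (A) and (B). At a site of type I, the pair $(\theta^-,\theta)$ takes its nine values equally often. The increment is $+1$ when $\theta^-=0$. When $\theta^-\ne0$ it is $+1,-1,0$ for $\theta=0,1,2$. Its mean is thus $1/3$, against $1$ on the synchronized arc. This proves (C), and shows that the state is a weak chimera. The final phase pattern is unique up to a rotation of the ring and a shift in time.

The exceptions in (A) and (B) cannot be removed, by the usual symmetry argument \cite{Angluin,Banda}. Every CA preserves the spatial periods of its initial condition, whereas in a perfect chimera the time series of an incoherent site differs from that of every other site. Uniform initial conditions therefore always fail, and so do all $p^m$ initial conditions of period $m$, for any proper divisor $m$ of $N$. Hence \emph{no CA satisfies} (A) \emph{for a composite $N$}, and for even $N$ the exceptional fraction is at least $p^{-N/2}$.

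Some activity of the auxiliary layers inside the synchronized arc is also unavoidable. Suppose that, in a chimera of some CA of range $\xi$, there were $2\xi+1$ consecutive synchronized sites with identical full states at all times. Inserting any number of copies of the middle one would give another trajectory. The same incoherent arc would then persist on arbitrarily large prime rings, contradicting (A). Thus a CA with long and completely uniform synchronized domains cannot select the proportions of its chimera.

The chimera also exists in a smooth map of identical phase oscillators, the kind of counterpart hypothesized in \cite{GM16}. General embeddings of CAs in continuous systems are known \cite{Omohundro,GMmaps}; the following one involves only phase differences. Assign to each symbol the angle $\alpha(x)=2\pi\theta/3+\epsilon(x)$. Take the $\epsilon(x)$ as small as desired and generic, so that the differences $\alpha(x)-\alpha(y)$ with $x\ne y$ are all distinct modulo $2\pi$. A triple with $x^-\ne x\ne x^+$ is then determined by the point $(\alpha(x^-)-\alpha(x),\alpha(x^+)-\alpha(x))$ of the two-torus. Only such triples occur in the chimera, which has one pulse and no faults.

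Choose a smooth real function $G$ on the two-torus that equals $\Delta+(\eta^-+\eta^+)/3$ near each of these finitely many points. Here $(\eta^-,\eta^+)$ is the displacement from the point, and $\Delta$ is the value of $\alpha(f(x^-,x,x^+))-\alpha(x)$ in $(-\pi,\pi)$. For the lattice
\begin{equation}
\varphi_{t+1}^j=\varphi_t^j+\omega+G\left(\varphi_t^{j-1}-\varphi_t^j,\ \varphi_t^{j+1}-\varphi_t^j\right), \label{cml}
\end{equation}
small deviations $e_t^j=\varphi_t^j-\omega t-\alpha(x_t^j)$ from the chimera obey exactly
\begin{equation}
e_{t+1}^j=\tfrac13\left(e_t^{j-1}+e_t^j+e_t^{j+1}\right).
\end{equation}
Their largest modulus does not grow, and they converge to their mean. So Eq.~(\ref{cml}) has, for every $N\ge4$, a weak chimera with frequencies $\omega+2\pi/3$ and $\omega+2\pi/9$. It is asymptotically stable up to a common phase shift, in a neighborhood whose width does not depend on $N$. For this lattice we claim only local attraction.

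In summary, we have given a nearest-neighbor CA whose chimera state has a prescribed size, independent incoherent phases and two distinct frequencies, and we have proved that it attracts every nonuniform initial condition on prime rings and all but an exponentially small fraction on any ring. On a prime ring the chimera is therefore rebuilt, possibly in another place, after any perturbation that does not make all sites equal. The cost is the alphabet, which has 1920 symbols for $\rho=1/2$, or 192 if only (A) is wanted and layer 1 and the symbol $P$ are dropped. Exact ergodicity alone costs much less. If the types in Eq.~(\ref{phase}) are supplied by the majority rule, one obtains a six-state variant of the model of \cite{GM16} in which, at any nonconstant fixed point of that rule, each incoherent domain visits all its phase patterns. The smallest alphabet compatible with (A) remains to be determined.

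\begin{thebibliography}{99}

\bibitem{KB} Y.~Kuramoto and D.~Battogtokh, Nonlin. Phenom. Complex Syst. {\bf 5}, 380 (2002).

\bibitem{AS} D.~M. Abrams and S.~H. Strogatz, Phys. Rev. Lett. {\bf 93}, 174102 (2004).

\bibitem{Tinsley} M.~R. Tinsley, S.~Nkomo, and K.~Showalter, Nature Phys. {\bf 8}, 662 (2012).

\bibitem{Hagerstrom} A.~M. Hagerstrom {\em et~al.}, Nature Phys. {\bf 8}, 658 (2012).

\bibitem{PA} M.~J. Panaggio and D.~M. Abrams, Nonlinearity {\bf 28}, R67 (2015).

\bibitem{WO} M.~Wolfrum and O.~E. Omel'chenko, Phys. Rev. E {\bf 84}, 015201 (2011).

\bibitem{Sieber} J.~Sieber, O.~E. Omel'chenko, and M.~Wolfrum, Phys. Rev. Lett. {\bf 112}, 054102 (2014).

\bibitem{Zhang} Y.~Zhang, Z.~G. Nicolaou, J.~D. Hart, R.~Roy, and A.~E. Motter, Phys. Rev. X {\bf 10}, 011044 (2020).

\bibitem{Laing} C.~R. Laing, Phys. Rev. E {\bf 92}, 050904(R) (2015).

\bibitem{GMK} V.~Garc\'{\i}a-Morales, J.~A. Manzanares, and K.~Krischer, Chaos Solitons Fractals {\bf 165}, 112808 (2022).

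\bibitem{AB} P.~Ashwin and O.~Burylko, Chaos {\bf 25}, 013106 (2015).

\bibitem{BA} C.~Bick and P.~Ashwin, Nonlinearity {\bf 29}, 1468 (2016).

\bibitem{GM13} V.~Garc\'{\i}a-Morales, Phys. Rev. E {\bf 88}, 042814 (2013).

\bibitem{GM16} V.~Garc\'{\i}a-Morales, EPL {\bf 114}, 18002 (2016), arXiv:1602.03799.

\bibitem{Banerjee} A.~Banerjee and M.~Acharyya, arXiv:1601.06980 (2016).

\bibitem{Singha} J.~Singha and N.~Gupte, arXiv:1810.03911 (2018).

\bibitem{ST} N.~Shiraishi and S.~Takesue, arXiv:2408.06691 (2024), Sec.~3.

\bibitem{Waksman} A.~Waksman, Inf. Control {\bf 9}, 66 (1966).

\bibitem{Herman} T.~Herman, Inf. Process. Lett. {\bf 35}, 63 (1990).

\bibitem{Angluin} D.~Angluin, in {\em Proc. 12th ACM Symposium on Theory of Computing} (1980), p.~82.

\bibitem{Banda} P.~Banda, J.~S. Caughman, and J.~Pospichal, {\em Configuration symmetry and performance upper bound of one-dimensional cellular automata for the leader election problem}, J. Cell. Autom. (2015).

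\bibitem{BP} J.~E. Burns and J.~Pachl, ACM Trans. Program. Lang. Syst. {\bf 11}, 330 (1989).

\bibitem{ILS} G.~Itkis, C.~Lin, and J.~Simon, in {\em Distributed Algorithms (WDAG '95)} (Springer, Berlin, 1995), p.~288.

\bibitem{Bacquey} N.~Bacquey, in {\em Proc. STACS 2014} (LIPIcs, Dagstuhl, 2014), p.~112.

\bibitem{Omohundro} S.~Omohundro, Physica D {\bf 10}, 128 (1984).

\bibitem{GMmaps} V.~Garc\'{\i}a-Morales, arXiv:1602.00289 (2016).

\end{thebibliography}
\end{document}
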